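\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{facts}[theorem]{Facts}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\IC}{\mathit{IC}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\corank}{corank}
\newcommand{\step}[2]{\par\medskip\noindent\emph{Step #1: #2}\par\nobreak\smallskip}

\title{Nearby cycles of Hankel determinants via resultants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32S55, 32S60, 14F43, 14N07}
\keywords{secant variety, Hankel determinant, resultant, nearby cycles, intersection complex}

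\begin{document}

\begin{abstract}
The largest proper secant variety of a rational normal curve of even degree is cut out by a Hankel determinant. Brogan proved that the nearby cycles of this determinant are pure, and that each monodromy eigenspace is the intersection complex of a rank one local system on the cone over a secant variety. We give a short proof. The theorem reduces to a statement about the top cohomology group of the Milnor fiber, which we obtain from one division of polynomials and the multiplicativity of the resultant.
\end{abstract}

\maketitle

\section{Introduction}

Let $S_k\subset\mathbb P^{2n}$ be the variety swept out by the secant $(k-1)$-planes of the rational normal curve of degree $2n$. For $1\le k\le n$, the affine cone $X_k\subset\C^{2n+1}$ over $S_k$ is the locus where the \textbf{Hankel matrix}
\[
H_n(x)=(x_{i+j})_{0\le i,j\le n}
\]
has rank at most $k$ \cite[Proposition 4.3]{Eis}. We also put $X_0=\{0\}$ and $X_{-1}=\varnothing$. Thus $X_n$ is the zero locus of $f_n=\det H_n$, a form of degree $n+1$. Its \textbf{Milnor fiber} is $F_n=f_n^{-1}(1)$. The main theorem of Brogan's paper \cite{Bro} describes the nearby and vanishing cycles of $f_n$, and our purpose is to give a simpler proof of it.

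This theorem has found several uses. It is an input to Lin's computation of the Bernstein--Sato polynomial of $f_n$ \cite{Lin}, and the local models of Budur and Doan \cite{BD} transfer it to hyperelliptic theta divisors. Both papers quote it from \cite{Bro}, and we know of no other proof. One of its ingredients, that the $S_k$ are rational homology manifolds, is also proved in \cite{CDOR}.

Brogan's argument passes through the entire cohomology of $F_n$. He computes the intersection cohomology of the $S_k$ using the decomposition theorem, and deduces that they are rational homology manifolds. He finds the Hodge polynomials of $F_n$ and its cyclic quotients by summing over ordered partitions. To extract Betti numbers from them, he proves that the cohomology of $F_n$ is pure, using the Thom--Sebastiani theorem and the weak and hard Lefschetz theorems.

We need none of these steps. To recognize an intersection complex among perverse sheaves, one checks the vanishing of a single cohomology sheaf on each small stratum, for the complex and for its dual. In our situation the stalks of that sheaf lie in the \emph{top} cohomology of a Milnor fiber $F_k$ with $k\le n$, and this one group can be computed directly. Purity, and the fact that $X_n$ is a rational homology manifold, then come out as consequences. Hodge theory enters only through the definition of the weights.

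The paper has two further sections. The first concerns the polynomial $f_n$ and involves no sheaves. The second deduces the theorem from general properties of perverse sheaves.

\subsection{Hankel matrices and resultants}

In Section~\ref{sec:local} we show that $f_n$ looks like $f_{r-1}$ near a matrix of corank $r$. In Section~\ref{sec:rational} we identify $F_n\times\C$ with the variety of pairs of polynomials of resultant $1$. Section~\ref{sec:top} uses this to prove the following statement, in which the monodromy of $F_n$ is multiplication by $e^{2\pi i/(n+1)}$.

\begin{proposition}\label{prop:top}
For $n\ge0$, the eigenvalues of the monodromy on $H^{2n}(F_n,\C)$ are the primitive $(n+1)$-th roots of unity, each with multiplicity one.
\end{proposition}

The statement is not new. It is part of the calculation in \cite[Sections 3.8--3.9]{Bro}. For the resultant hypersurface it is part of an earlier theorem of Segal and Selby on monopole spaces \cite{SS}; see also Farb and Wolfson \cite{FW}. Our contribution is the short proof, together with the observation that no other cohomology group is needed.

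Several of the tools have precedents. Our strata correspond to the first stage of the stratification in \cite[Section 3.6]{Bro}, and Cazanave counts points by a related decomposition in the appendix to \cite{FW}. Segal and Selby already use the multiplicativity of the resultant. They show that each eigenspace comes from the locus where the denominator is a perfect power, and then appeal to the cohomology of spaces of rational functions. We instead take powers of linear numerators, which gives an explicit relation between cycles and requires neither of those two results.

\subsection{Nearby cycles of Hankel determinants}

For $f=f_n$, let $\psi_f$ and $\varphi_f$ denote the nearby and vanishing cycles of $\Q_{\C^{2n+1}}[2n+1]$, shifted so as to be perverse. A subscript $\lambda$ denotes the generalized $\lambda$-eigenspace of the monodromy $T$, with scalars extended to $\C$ when necessary. After a review in Section~\ref{sec:review}, we prove the main theorem in Section~\ref{sec:main}.

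\begin{theorem}[{Brogan \cite[Theorem 1.3]{Bro}}]\label{thm:main}
The nearby and vanishing cycles of $f=f_n$ have the following properties.
\begin{enumerate}
\item The eigenvalues of $T$ on $\psi_f$ are exactly the roots of unity of order at most $n+1$.
\item Every $\psi_{f,\lambda}$ is pure of weight $2n$.
\item If $\lambda$ has order $q\le n+1$, then $\psi_{f,\lambda}$ is the intersection complex $\IC(L_\lambda)$ on $X_{n-q+1}$ of a rank one local system $L_\lambda$, defined on the dense open subset $X_{n-q+1}\setminus X_{n-q}$.
\item We have $\varphi_{f,1}=0$ and $\psi_{f,1}\cong\Q_{X_n}[2n]$.
\end{enumerate}
\end{theorem}

\section{Hankel matrices and resultants}

Cohomology groups have complex coefficients. We will use the theorem of Andreotti and Frankel \cite{AF} and its Poincar\'e dual form: if $Y$ is a smooth affine variety of pure dimension $d$, then
\begin{equation}\label{eq:affine}
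H^i(Y)=0\quad\text{for } i>d,\qquad\qquad H^i_c(Y)=0\quad\text{for } i<d.
\end{equation}

\subsection{The local structure}\label{sec:local}

For $1\le r\le n+1$, let $\Sigma_r=X_{n-r+1}\setminus X_{n-r}$ be the locus where $H_n$ has corank $r$. It is open and dense in the irreducible variety $X_{n-r+1}$. The next lemma, and the idea of proving it by inverting a power series, come from \cite[Lemma 3.1 and Corollary 3.2]{Bro}. We replace the matrix calculation given there by a classical generating function identity of B\'ezout type.

\begin{lemma}\label{lem:local}
Each point of $\Sigma_r$ has an open neighborhood $U\subset\C^{2n+1}$ with a holomorphic submersion $\pi:U\to\C^{2r-1}$ such that, for all $x\in U$,
\[
f_n(x)=f_{r-1}(\pi(x))\qquad\text{and}\qquad \corank H_n(x)=\corank H_{r-1}(\pi(x)).
\]
In particular $\Sigma_r\cap U=\pi^{-1}(0)$, so $\Sigma_r$ is smooth of dimension $d_r=2(n+1-r)$.
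\end{lemma}

\begin{proof}
We use induction on $n$. At the origin $r=n+1$, and we take $\pi$ to be the identity. This includes the case $n=0$. Suppose then that the given point is nonzero.

Regard $x$ as the linear functional $t^{2n-i}\mapsto x_i$ on polynomials of degree at most $2n$. Then $H_n(x)$ is the matrix of the bilinear form $(g,h)\mapsto x(gh)$ in the basis $t^n,\dots,1$. The substitution $t\mapsto t+c$ is unipotent, so it induces a linear change of coordinates preserving the determinant and the rank of $H_n$. It replaces $x_0$ by $\sum_i\binom{2n}{i}c^ix_i$. Taking $c$ general, we may assume that $x_0\ne0$ at our point.

Put $a(t)=\sum_{i=0}^{2n}x_it^i$ and $b(t)=-1/a(t)=\sum_{i\ge0}y_it^i$. The map $x\mapsto(y_0,\dots,y_{2n})$ is an involution of $\C^*\times\C^{2n}$, so $y_0,\dots,y_{2n}$ are coordinates there. We have
\[
\frac{sa(s)-ta(t)}{s-t}=\sum_{i+j\le 2n}x_{i+j}s^it^j
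\]
and
\[
b(s)\,\frac{sa(s)-ta(t)}{s-t}\,b(t)=\frac{tb(s)-sb(t)}{s-t}=-y_0+\sum_{i,j\ge1}y_{i+j}s^it^j.
\]
Let $E$ be the lower triangular matrix with entries $y_{i-j}$ for $0\le j\le i\le n$. Comparing the coefficients of $s^it^j$ for $i,j\le n$ gives
\[
E\,H_n(x)\,E^{\top}=\begin{pmatrix}-y_0&0\\0&H_{n-1}(y_2,\dots,y_{2n})\end{pmatrix}.
\]
Since $y_0=-1/x_0$, the two Hankel matrices have the same corank, and
\[
f_n(x)=x_0^{2n+1}f_{n-1}(y_2,\dots,y_{2n}).
\]
Choose a local $n$-th root $w$ of $x_0^{2n+1}$. Then $(wy_2,\dots,wy_{2n})$ is a submersion to $\C^{2n-1}$ which preserves the corank and pulls $f_{n-1}$ back to $f_n$. Compose it with the submersion given by the inductive hypothesis.
\end{proof}

\subsection{Rational functions}\label{sec:rational}

For $P,Q\in\C[t]$ with $Q$ monic, the \textbf{resultant} is
\[
\Res(Q,P)=\prod_{Q(z)=0}P(z),
\]
where roots are counted with multiplicity. It is the determinant of multiplication by $P$ on $\C[t]/(Q)$. Let $M_m$ be the variety of pairs $(Q,P)$ such that $Q$ is monic of degree $m$, $\deg P<m$, and $\Res(Q,P)\ne0$. The following lemma goes back to Kronecker and Hurwitz; see \cite[Section 1.1]{HT} and \cite[Appendix C]{Caz}.

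\begin{lemma}\label{lem:rational}
Expand $P/Q=\sum_{i\ge0}x_it^{-i-1}$ at infinity. The map $(Q,P)\mapsto((x_0,\dots,x_{2n}),x_{2n+1})$ is an isomorphism
\[
M_{n+1}\cong\{f_n\ne0\}\times\C,
\]
under which $f_n(x)=(-1)^{n(n+1)/2}\Res(Q,P)$.
\end{lemma}

\begin{proof}
Let $\ell(h)$ be the coefficient of $t^{-1}$ in $h/Q$. This is a linear functional on $\C[t]/(Q)$. The matrix $G=(\ell(t^{i+j}))_{0\le i,j\le n}$ has zeros above the antidiagonal and ones on it. Since $x_{i+j}=\ell(t^i\cdot Pt^j)$, the matrix $H_n(x)$ is $G$ times the matrix of multiplication by $P$. Taking determinants gives the formula.

Conversely, let $x_0,\dots,x_{2n+1}$ be given with $f_n(x)\ne0$, and put $\xi=\sum_{i=0}^{2n+1}x_it^{-i-1}$. A pair $(Q,P)$ maps to this point exactly when $P=Q\xi+O(t^{-n-2})$. This says that $P$ is the polynomial part of $Q\xi$, and that the coefficients of $t^{-1},\dots,t^{-n-1}$ in $Q\xi$ vanish. For $Q=t^{n+1}+\sum_{j\le n}c_jt^j$, the second condition reads
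\[
\sum_{j=0}^n x_{i+j}c_j=-x_{i+n+1}\qquad(0\le i\le n).
\]
As $H_n(x)$ is invertible, there is a unique solution, and it depends regularly on $x$.
\end{proof}

\subsection{The top cohomology of the Milnor fiber}\label{sec:top}

We will show that $H^{2n}(F_n)$ is spanned by $n+1$ cycles which the monodromy permutes cyclically, and then find the relations between them. It is convenient to argue dually, with compact supports.

\begin{proof}[Proof of Proposition~\ref{prop:top}]
Put $m=n+1$ and $\zeta=e^{2\pi i/m}$, and let
\[
R=\{(Q,P)\in M_m\mid\Res(Q,P)=1\},\qquad \sigma(Q,P)=(Q,\zeta P).
\]
After rescaling $x$ to remove the sign, Lemma~\ref{lem:rational} gives $R\cong F_n\times\C$, with $\sigma$ acting as multiplication by $\zeta$. So $R$ is smooth of dimension $2n+1$, and $H^{2n}(F_n)\cong H^{2n}(R)$ is Poincar\'e dual to $H^{2m}_c(R)$. Duality inverts the eigenvalues, which does not change their orders. It therefore suffices to prove the assertion for $\sigma^*$ acting on $H^{2m}_c(R)$.

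Stratify $R$ by the $\sigma$-invariant subsets $R_k=\{\deg P=k\}$, where $0\le k<m$. Each union $R_0\cup\dots\cup R_k$ is closed. The stratum $R_0$ consists of the $m$ disjoint affine spaces
\[
Z_j=\{P=\zeta^j\}\cong\C^m,\qquad j\in\mathbb Z/m,
\]
and $\sigma(Z_j)=Z_{j+1}$. Hence every $m$-th root of unity occurs exactly once as an eigenvalue on $H^{2m}_c(R_0)$. Consider the equivariant exact sequence
\begin{equation}\label{eq:sequence}
H^{2m}_c(R\setminus R_0)\longrightarrow H^{2m}_c(R)\longrightarrow H^{2m}_c(R_0)\longrightarrow H^{2m+1}_c(R\setminus R_0).
\end{equation}

\step{1}{Restriction to $R_0$ is injective.}
Let $0<k<m$. On $R_k$ write $P=cP_0$ with $P_0$ monic, and divide $Q$ by $P_0$:
\[
Q=AP_0+B,\qquad A\text{ monic of degree }m-k,\qquad \deg B<k.
\]
Since $Q$ and $B$ agree at the roots of $P_0$, the equation of $R_k$ in the coordinates $(c,A,P_0,B)$ is
\begin{equation}\label{eq:division}
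(-1)^{mk}c^m\Res(P_0,B)=1.
\end{equation}
Applying Lemma~\ref{lem:rational} to $(P_0,B)\in M_k$, we get
\[
R_k\cong\C^{m-k+1}\times\{(c,y)\in\C^*\times\C^{2k-1}\mid c^mf_{k-1}(y)=\varepsilon\}
\]
for a fixed sign $\varepsilon$. Here the first factor records $A$ and the free coordinate in the lemma. The second factor is smooth and affine of dimension $2k-1$. By \eqref{eq:affine}, $H^i_c(R_k)=0$ for
\[
i<2(m-k+1)+(2k-1)=2m+1.
\]
The long exact sequences of the stratification now show that the first term of \eqref{eq:sequence} is zero.

\step{2}{Every primitive $m$-th root of unity occurs once.}
For $0<k<m$, equation \eqref{eq:division} shows that $\C^*$ acts on $R_k$ by
\[
s\cdot(c,A,P_0,B)=(s^kc,A,P_0,s^{-m}B).
\]
The element $s=\zeta$ acts as $\sigma^k$. Since $\C^*$ is connected, $\sigma^k$ acts trivially on $H^*_c(R_k)$. Thus a primitive $m$-th root of unity $\lambda$ is not an eigenvalue on any of these groups, nor therefore on $H^*_c(R\setminus R_0)$. So the middle map of \eqref{eq:sequence} is an isomorphism on $\lambda$-eigenspaces.

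\step{3}{No other eigenvalue occurs.}
Suppose that $u\in H^{2m}_c(R)$ satisfies $\sigma^*u=\lambda u$, where $\lambda$ has order $q<m$. Then
\begin{equation}\label{eq:periods}
\int_{Z_j}u=\lambda^j\int_{Z_0}u.
\end{equation}
Let $W=R_0\cup R_1$ be the hypersurface $\Res(Q,\alpha+\beta t)=1$ in the affine space of triples $(Q,\alpha,\beta)$. It is smooth, because the resultant is homogeneous of degree $m$ in $(\alpha,\beta)$. The function $\beta:W\to\C$ has zero locus $R_0$. Moreover $0$ is a regular value, because $\partial\Res/\partial\alpha=m\alpha^{m-1}\ne0$ along $R_0$. The class of $R_0$ in $H^2(W)$ is therefore pulled back from $H^2(\C)=0$. In other words, every element of $H^{2m}_c(W)$ has integral zero over $R_0$.

Since $q<m$ and $\Res(Q,P^q)=\Res(Q,P)^q$, there is a map
\[
\rho:W\to R,\qquad \rho(Q,P)=(Q,P^q).
\]
It is proper, as $\alpha^q$ and $\beta^q$ are coefficients of $P^q$, and it sends $Z_j$ isomorphically onto $Z_{qj}$. Hence
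\[
0=\int_{R_0}\rho^*u=\sum_{j=0}^{m-1}\int_{Z_{qj}}u=\sum_{j=0}^{m-1}\lambda^{qj}\int_{Z_0}u=m\int_{Z_0}u.
\]
By \eqref{eq:periods}, the restriction of $u$ to $R_0$ vanishes, and so $u=0$ by Step 1.
\end{proof}

\begin{remark}
In the full calculation of \cite{SS,FW}, the eigenvalues of order $(n+1)/d$ occur in degree $2(n+1-d)$, and Proposition~\ref{prop:top} concerns the degree with $d=1$. A reader comparing with the arXiv version of \cite{Bro} should note that the degree is printed there as $n+1-d$. For example, the quadric $F_1$ has the homotopy type of a $2$-sphere, and the eigenvalue $-1$ occurs in degree $2$.
\end{remark}

\section{Nearby cycles of Hankel determinants}

\subsection{Review of perverse sheaves}\label{sec:review}

We list the general results that will be used. Let $g$ be a nonconstant holomorphic function on a connected complex manifold $Y$ of dimension $d$. As in the introduction, $\psi_g$ and $\varphi_g$ are the nearby and vanishing cycles of $\Q_Y[d]$. Background for (a) and (b) can be found in \cite[Sections 4.2 and 5.2]{Dim04} and \cite[Section 3.1]{Dim92}.

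\begin{facts}\label{facts}\leavevmode
\begin{enumerate}
\item[(a)] The complexes $\psi_g$ and $\varphi_g$ are perverse sheaves on $g^{-1}(0)$, and $\varphi_g$ vanishes where $g$ is a submersion. There is a distinguished triangle
\[
\Q_{g^{-1}(0)}[d-1]\longrightarrow\psi_{g,1}\longrightarrow\varphi_{g,1}\xrightarrow{\ +1\ }.
\]
If $\pi$ is a submersion to $Y$ of relative dimension $e$, then $\psi_{g\circ\pi,\lambda}\cong\pi^*\psi_{g,\lambda}[e]$.

\item[(b)] If $g$ is a form of degree $m$ on $\C^d$, then $\mathcal H^j(\psi_g)_0\cong H^{j+d-1}(g^{-1}(1),\Q)$, and $T$ is induced by multiplication by $e^{2\pi i/m}$ on $g^{-1}(1)$. (The opposite convention for $T$ would make no difference below.)

\item[(c)] The Verdier dual of $\psi_{g,\lambda}$ is isomorphic to $\psi_{g,\lambda^{-1}}$; see \cite{Sai89}.

\item[(d)] Let $N$ be the logarithm of the unipotent part of $T$. The weight filtration of the mixed Hodge module $\psi_g$ is the monodromy filtration of $N$, centered at $d-1$ \cite[Section 5.1]{Sai88}. In particular, if $N=0$, then $\psi_g$ and its summands $\psi_{g,\lambda}$ are pure of weight $d-1$.

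\item[(e)] Let $\Sigma$ be a smooth dense Zariski open subset of an irreducible variety $X$, and let $K$ be a perverse sheaf on $X$ with $K|_\Sigma=L[\dim X]$ for a local system $L$. Suppose that $X\setminus\Sigma$ is a finite union of locally closed subvarieties $S$, on each of which the cohomology sheaves of $K$ and of its Verdier dual vanish in degrees $\ge-\dim S$. Then $K\cong\IC(L)$. The perverse sheaf $\IC(L)$ has no nonzero subobject or quotient supported on $X\setminus\Sigma$. See \cite[1.4.24, 1.4.25 and 2.1.9]{BBD}.
\end{enumerate}
\end{facts}

\subsection{The main theorem}\label{sec:main}

It remains to read off the stalks of the nearby cycles along each $\Sigma_r$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:local} and Facts~\ref{facts}(a) and (b), the restriction of $\mathcal H^j(\psi_{f,\lambda})$ to $\Sigma_r$ is a local system whose fiber is the eigenspace
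\[
H^{j+2n}(F_{r-1})_\lambda.
\]
The monodromy of $F_{r-1}$ has order $r$, and $j=-d_r$ corresponds to $j+2n=2r-2=\dim F_{r-1}$. With \eqref{eq:affine} and Proposition~\ref{prop:top}, this gives three statements about the local system $\mathcal H^j(\psi_{f,\lambda})|_{\Sigma_r}$.
\begin{enumerate}
\item[(i)] It is zero for all $j$ unless $\lambda^r=1$.
\item[(ii)] It is zero for $j>-d_r$.
\item[(iii)] For $j=-d_r$, it has rank one if $\lambda$ has order $r$, and is zero otherwise.
\end{enumerate}

By (i), $\psi_{f,\lambda}=0$ unless $\lambda$ is a root of unity of order $q\le n+1$. Fix such a $\lambda$, allowing $q=1$. Again by (i), $\psi_{f,\lambda}$ is a perverse sheaf on
\[
X_{n-q+1}=\Sigma_q\cup\Sigma_{q+1}\cup\dots\cup\Sigma_{n+1}.
\]
Its restriction to the smooth open subset $\Sigma_q$ is perverse with locally constant cohomology sheaves, so it equals $L_\lambda[d_q]$ for a local system $L_\lambda$. This local system has rank one by (iii). On $\Sigma_r$ with $r>q$, statements (ii) and (iii) show that $\psi_{f,\lambda}$ has no cohomology in degrees $\ge-d_r$. The same holds for its dual $\psi_{f,\lambda^{-1}}$, since $\lambda^{-1}$ also has order $q$. By Facts~\ref{facts}(e),
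\[
\psi_{f,\lambda}\cong\IC(L_\lambda).
\]
This proves (1) and (3).

The nilpotent operator $N$ is zero on $L_\lambda$, which has rank one. Its image on $\IC(L_\lambda)$ is therefore a subobject supported on $X_{n-q}$, and so vanishes. Thus $N=0$, and (2) follows from Facts~\ref{facts}(d).

Finally, $\Q_{X_n}[2n]$ has no perverse cohomology in positive degrees, because $\dim X_n=2n$. The triangle in Facts~\ref{facts}(a) then shows that $\varphi_{f,1}$ is a quotient of $\psi_{f,1}$. By Lemma~\ref{lem:local} with $r=1$, the function $f$ is a submersion along $\Sigma_1$. Hence $\varphi_{f,1}\otimes\C$ is a quotient of $\IC(L_1)$ supported on $X_{n-1}$, which forces $\varphi_{f,1}=0$. The same triangle now gives $\psi_{f,1}\cong\Q_{X_n}[2n]$, proving (4).
\end{proof}

\begin{remark}
Parts (3) and (4) together give $\Q_{X_n}[2n]\cong\IC_{X_n}$, so $X_n$ is a rational homology manifold. For $2\le q\le n$, on the other hand, $L_\lambda$ does not extend to a local system on all of $X_{n-q+1}$. Indeed, this cone is contractible, so an extension would be constant, and $\IC(L_\lambda)$ would have a nonzero stalk at every point. But its stalks along $\Sigma_{q+1}$ vanish by (i). So the local system in \cite[Theorem 1.3]{Bro} must be understood, as usual, to live on a dense open subset.
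\end{remark}

\end{document}
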